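\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,parskip}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{procedure}{Procedure}
\newtheorem*{procb}{Procedure 1b}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Wz}{\mathbb{W}_0}
\newcommand{\NG}{\mathcal{N}_\Gamma}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\obs}{\mathrm{obs}}

\title{\bfseries Exact and optimal tests for peer effects in self-selected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
People usually choose their peers, and each person's choice depends on the choices of others. Permutation tests for peer effects require randomly formed groups, while classical sensitivity analysis allows hidden bias but requires independent selection. We construct tests that require neither. We assume only that exchanging the places of two comparable individuals changes the probability of the grouping by a factor of at most $\Gamma$. The tests condition on a random path of exchanges through the observed grouping. They are exact in finite samples for arbitrary outcomes and exposures, run in polynomial time, and need no mixing condition. With a fixed number of strata and exposure levels, allowing arbitrary dependence has no asymptotic cost. Path tests attain the local power envelope of all tests that are valid under independent selection, and one exact test attains the optimal Bahadur exponent against every fixed alternative.
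\end{abstract}

\section{Introduction}

Classmates, roommates and co-workers are rarely assigned by lottery. When people choose their groups, an association between a person's outcome and the attributes of her peers may reflect influence, or it may reflect who chose to be with whom (Manski, 1993). For groups formed at random, Basse, Ding, Feller and Toulis (2024; henceforth BDFT) showed that permuting exposures among individuals with the same attribute gives an exact test for peer effects. They left open how to proceed when the groups were not randomized, and in particular how to carry out a sensitivity analysis.

The standard approach to hidden bias, due to Rosenbaum (1987), bounds the odds that two comparable units receive one treatment rather than another. It treats selection as independent across units or across matched sets. This is hard to defend for peer groups, because friends move together and rivals move apart. The assumption also matters. In Section~\ref{sec:toy} we give an example in which the odds bound holds, and yet the classical analysis rejects a true null hypothesis with probability tending to one.

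In this paper, we keep the odds bound and drop independence. Exchanging the places of two comparable individuals, with everyone else held fixed, may change the probability of the grouping by a factor of at most $\Gamma$. Nothing else is assumed about how groups form. The case $\Gamma=1$ is the design symmetry of BDFT. For $\Gamma>1$ the model has exponentially many nuisance parameters, and there is no symmetry or sufficient statistic to remove them.

Our first contribution is an exact test for this model, which we call a \emph{path test}. Starting from the observed grouping, we make a random sequence of exchanges in one direction and another sequence in the opposite direction. Given the resulting path, the position of the observed grouping is dominated in likelihood ratio order by a distribution that we can compute. Its tail probability is a valid $p$-value at every sample size (Theorem~\ref{thm:exact}). The test handles non-sharp null hypotheses, continuous outcomes and exposures, and overlapping groups. The construction is also exhaustive: the rejection region of any exact test of the global null can be recovered from a path test (Proposition~\ref{prop:complete}).

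Our second and main contribution is to determine the best possible power, and to show that path tests reach it. Our benchmark consists of all tests that are valid under independent selection, a much smaller model. With a fixed number of strata and exposure levels, and arbitrary outcome distributions, we derive the local power envelope of this benchmark and show that path tests attain it (Theorem~\ref{thm:local}). We also construct a single exact test whose $p$-value decays at the optimal exponential rate against every fixed alternative (Theorem~\ref{thm:fixed}). In large strata, therefore, neither finite-sample exactness nor protection against dependent sorting costs any asymptotic power.

Our approach draws on three strands of work. The first is randomization inference under interference. We use the focal units of Aronow (2012) and Athey, Eckles and Imbens (2018), and the group formation framework of Li et al.\ (2019) and BDFT. The random path is a conditioning mechanism in the sense of Basse, Feller and Toulis (2019). These papers take the assignment distribution to be known.

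The second strand is sensitivity analysis. Rosenbaum and Krieger (1990) treat two unmatched samples, and Gastwirth, Krieger and Rosenbaum (2000) and Rosenbaum (2018) give approximations for stratified studies. For the dose model of Rosenbaum (1989), Zhang, Small and Heng (2024) obtain exact results with binary outcomes and show that the worst-case $p$-value is in general NP-hard to compute with continuous outcomes. Zhang and Heng (2024) give an asymptotic bound for that case, and Chiu and Kang (2025) give exact results for contingency tables. All of these assume independent selection across units or sets. Design sensitivity and Bahadur efficiency, as criteria for comparing sensitivity analyses, are due to Rosenbaum (2004, 2015); see Heng, Chiu and Kang (2024) for general treatments. In networks, VanderWeele (2011) and Clark (2026) bound the bias that latent homophily causes in estimates of contagion, without finite-sample tests.

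The third strand is Monte Carlo testing without mixing. Placing the observation at a uniform position in a two-sided path is the idea of Besag and Clifford (1989); see also Chikina, Frieze and Pegden (2017). Weighted versions appear in Neal (1994) and Harrison (2012). These methods target one distribution, known up to a constant. We use paths that drift in one direction, so that a one-sided bound on local odds is enough to order the conditional distribution. The effect resembles conditioning on a line in Gaussian selective inference (Lee et al., 2016).

\section{Setup and framework}

\subsection{Notation and setup}

There are $N$ units. Unit $i$ has a group label $L_i$ in a finite set, and $L=(L_i)_{i=1}^N$ is the assignment. A label may be a room, a list of overlapping memberships, or a node in a fixed network. Unit $i$ also belongs to a stratum $S_i$, which records its attribute $A_i$ and any other discrete covariates. Let $C(L)$ be the multiset $\{(S_j,L_j)\}_{j=1}^N$, which describes the observable composition of all groups.

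The \emph{exposure} $W_i(L)$ is a function of $(S_i,L_i,C(L))$ that is the same for all units. The leading example is the number of $i$'s groupmates with $A_j=1$. Write $\tau_{ij}L$ for the assignment in which $i$ and $j$ exchange labels. If $S_i=S_j$, then $C(\tau_{ij}L)=C(L)$, and so
\begin{equation}\label{eq:equiv}
\tau_{ij}\text{ exchanges $W_i$ and $W_j$ and leaves all other exposures unchanged.}
\end{equation}
This is the equivariance property of BDFT. The potential outcomes $Y_i(L)$ are real numbers, and $P$ denotes the distribution of $L$ given all of them. The analyst does not know $P$.

\subsection{The assumption on sorting}

\begin{assumption}[Bounded sorting]\label{as:sort}
For every $L$ and all $i,j$ with $S_i=S_j$, we have $P(\tau_{ij}L)\le\Gamma P(L)$.
\end{assumption}

Throughout, $\Gamma\ge1$ and $\gamma=\log\Gamma$.

\begin{example}\label{ex:rooms}
Students sort into rooms of given sizes according to
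\[
P(L)\propto\exp\Big\{\sum_iV_i(L_i)+\sum_{i<j}u_{ij}\mathbf 1(L_i=L_j)+G(C(L))\Big\}.
\]
Here $V_i$ is an unobserved taste for rooms, $u_{ij}$ is an unobserved affinity, and $G$ describes arbitrary sorting on observables. All three may depend on the potential outcomes. Suppose that each $V_i$ ranges over an interval of length $b_1$, and that each student's total affinity for her roommates ranges over an interval of length $b_2$. Then Assumption~\ref{as:sort} holds with $\gamma=2b_1+2b_2$.
\end{example}

\paragraph{Discussion of Assumption~\ref{as:sort}.}
The assumption has the same form as the bound that defines differential privacy (Dwork et al., 2006). It is local, so two groupings that are far apart can differ in probability by a factor exponential in $N$. It allows interactions of every order, within and across strata.

An important submodel is \emph{independent selection}. Let $P_0$ be a design that satisfies Assumption~\ref{as:sort} with $\Gamma=1$, and let
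\begin{equation}\label{eq:indep}
P(L)\propto P_0(L)\prod_i\theta_i(W_i(L)),\qquad
\frac{\theta_i(w)\,\theta_j(w')}{\theta_i(w')\,\theta_j(w)}\le\Gamma\quad\text{whenever }S_i=S_j .
\end{equation}
By \eqref{eq:equiv}, this model satisfies Assumption~\ref{as:sort}. With two exposures, and conditional on their counts in each stratum, it is Rosenbaum's model.

\subsection{Null hypotheses and focal units}

For a set $\Wz$ of exposures, we test
\[
H_0:\quad Y_i(L)=Y_i(L')\quad\text{whenever }W_i(L),W_i(L')\in\Wz,\text{ for all }i .
\]
If $\Wz$ contains every exposure, this is the global sharp null. If it contains two exposures, this is a pairwise null, which is not sharp. A unit is \emph{focal} if $W_i\in\Wz$. By \eqref{eq:equiv}, exchanging two focal units in the same stratum preserves the set of focal units. Under $H_0$ it also preserves their outcomes.

\subsection{Toy example and sketch of key ideas}\label{sec:toy}

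Consider $n$ independent sites. At each site, four students with $A_i=0$ fill two places in Room I and two places in Room II. Room I also houses a student with $A_i=1$, so its two places have exposure $1$ and the other two have exposure $0$. The four outcomes are $(1,0,0,-1)$ under every assignment. Groupings with student 1 in Room I and student 4 in Room II are twice as likely as the others. Thus $H_0$ is true, and Assumption~\ref{as:sort} holds with $\Gamma=2$.

\paragraph{The classical sensitivity analysis can fail.}
The total outcome of the exposed students has mean $1/4$ per site. Rosenbaum's model takes $P\propto2^{\sum_iu_iW_i}$ with $u\in[0,1]^4$. In that model the mean is monotone in each $u_i$, increasing in $u_1$ and decreasing in $u_4$. The four remaining vertices give $2/9$, $3/13$, $3/13$ and $2/9$, all of which are below $1/4$. By Hoeffding's inequality, the classical worst-case $p$-value at $\Gamma=2$ tends to zero in probability as $n\to\infty$.

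\paragraph{Along a path, the odds bound orders the distribution.}
Suppose that the assignment is known to lie on a sequence $x_0,x_1,\dots$ in which neighbors differ by one exchange. Then $P(x_k)/\Gamma^k$ is nonincreasing in $k$, whatever the dependence. The position of the assignment is therefore stochastically dominated by the distribution with weights $\Gamma^k$. We create such a sequence at random and correct the weights for the way it was drawn.

\paragraph{A short path is enough.}
Each upward exchange strengthens the association between outcomes and exposures. After order $\sqrt N$ steps, the path has crossed the whole sampling range of that association. It never needs to explore the rest of the space, which is why mixing plays no role.

\section{Exact tests under arbitrary sorting}

\subsection{Path tests}

We first work with a general distribution $P$ on a finite set of assignments. A \emph{rule} is a function $a(x,x')\ge0$, which gives the rate of the upward move from $x$ to $x'$. Fix rules $a_1,\dots,a_J$ and positive numbers $\Gamma(x,x')$ such that
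\begin{equation}\label{eq:local}
P(x')\le\Gamma(x,x')P(x)\quad\text{whenever }a_j(x,x')>0\text{ for some }j .
\end{equation}
The total upward and downward rates are
\[
R_j^+(x)=\sum_{x'}\Gamma(x,x')a_j(x,x'),\qquad R_j^-(x')=\sum_xa_j(x,x').
\]

\begin{procedure}[Path test]\label{proc:path}
Fix a horizon $M$ and a probability vector $c=(c_1,\dots,c_J)$.
\begin{enumerate}
\item Independently of the data, draw $\xi_1,\dots,\xi_M$ i.i.d.\ from $c$, and draw $\kappa$ uniformly from $\{0,\dots,M\}$. Set $x_\kappa=L^\obs$.
\item For $k=\kappa+1,\dots,M$, draw $x_k$ with probability $\Gamma(x_{k-1},x_k)a_{\xi_k}(x_{k-1},x_k)/R^+_{\xi_k}(x_{k-1})$. End this step early if the denominator is zero.
\item For $k=\kappa,\dots,1$, draw $x_{k-1}$ with probability $a_{\xi_k}(x_{k-1},x_k)/R^-_{\xi_k}(x_k)$. End this step early if the denominator is zero.
\item Define weights on the resulting path, and the $p$-value, by
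\[
\omega_\kappa=1,\qquad
\frac{\omega_k}{\omega_{k-1}}=\frac{R^+_{\xi_k}(x_{k-1})}{R^-_{\xi_k}(x_k)},\qquad
p=\frac{\sum_{k\ge\kappa}\omega_k}{\sum_k\omega_k}.
\]
\end{enumerate}
\end{procedure}

\begin{theorem}\label{thm:exact}
If $L^\obs\sim P$ and \eqref{eq:local} holds, then $\Pr(p\le\alpha)\le\alpha$ for every $\alpha\in[0,1]$.
\end{theorem}

All proofs are in Appendix~\ref{app:proofs}. Theorem~\ref{thm:exact} has a converse. Let $d(x,x')$ be the smallest number of within-stratum exchanges that turn $x$ into $x'$, with $d=\infty$ if this is impossible. Assumption~\ref{as:sort} gives \eqref{eq:local} with $\Gamma(x,x')=\Gamma^{d(x,x')}$ whenever $d(x,x')$ is finite.

\begin{proposition}\label{prop:complete}
Let $\alpha\in(0,1)$. Suppose that a set $E$ of assignments has $P(E)\le\alpha$ for every $P$ satisfying Assumption~\ref{as:sort}. Then there is a single rule, with $\Gamma(x,x')=\Gamma^{d(x,x')}$, for which $p\le\alpha$ whenever $L^\obs\in E$ and $\kappa\neq0$.
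\end{proposition}

Under the global null, the outcomes are fixed, so any exact nonrandomized test is described by such a set $E$. The exception $\kappa=0$ has probability $1/(M+1)$. The rule in Proposition~\ref{prop:complete} may be hard to compute, and we turn next to rules that are easy.

\subsection{Path tests for peer effects}

Write $Z_i=(S_i,Y_i,W_i)$ for a focal unit. For $z=(s,y,w)$ and $z'=(s,y',w')$, let
\[
\sigma(z,z')=\big((s,y,w'),(s,y',w)\big).
\]
A \emph{kernel} is a bounded, symmetric, measurable function $a(z,z')\ge0$ that vanishes unless $z$ and $z'$ have the same stratum and different exposures. We set $a\circ\sigma=0$ across strata.

\begin{procb}[Special case]
Fix kernels $a_1,\dots,a_J$ and keep only the focal units. Run Procedure~\ref{proc:path} with the outcomes held fixed and with each move exchanging the exposures of two units. Under kernel $a$, an upward move picks $\{i,j\}$ with probability proportional to $a(Z_i,Z_j)$, and a downward move picks it with probability proportional to $a\circ\sigma(Z_i,Z_j)$. The total rates are
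\[
R^+=\Gamma\sum_{i<j}a(Z_i,Z_j),\qquad R^-=\sum_{i<j}a\circ\sigma(Z_i,Z_j).
\]
\end{procb}

\begin{corollary}\label{cor:peer}
Under $H_0$ and Assumption~\ref{as:sort}, Procedure 1b gives a valid $p$-value for all $N$, all potential outcomes, all kernels and all horizons.
\end{corollary}

If we maintain the row sums of $a$ and $a\circ\sigma$, a test with one kernel takes $O(N^2+MN)$ operations. The distribution of the path does not depend on $\Gamma$, and $p$ is nondecreasing in $\Gamma$. One path therefore yields the whole sensitivity analysis.

A simple choice of kernel is
\begin{equation}\label{eq:linear}
a(z,z')=\big[-\{\phi(y)-\phi(y')\}(w-w')\big]_+
\end{equation}
for a bounded increasing score $\phi$ and bounded numerical exposures. Upward moves then turn discordant pairs into concordant ones. Two familiar tests arise as $M\to\infty$. For a single $2\times2$ table, $p$ is the tail of the noncentral hypergeometric distribution with odds ratio $\Gamma$. For matched pairs, with $a$ the indicator of discordance, $p$ is Rosenbaum's binomial bound for the sign test.

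\begin{remark}[Consistency]
Take one kernel, with $M\to\infty$ and $M/N\to0$. Suppose that $N^{-2}R^\pm(L^\obs)\to\rho^\pm$ in probability, with $\rho^+<\rho^-$. An exchange alters each total rate by $O(N)$. Hence, with probability tending to one, all ratios $\omega_k/\omega_{k-1}$ are below some $\theta<1$, and $p\le\theta^\kappa/(1-\theta)$. Thus $p\to0$ in probability. This argument allows continuous exposures and dependent data.
\end{remark}

\section{Main results: Dependence has no asymptotic cost}

\subsection{The benchmark}\label{sec:bench}

To study power we need a model for the alternative. Let the set of strata and the set $\Wz$ be finite and fixed. The assignment is drawn from a design $P_0$ as in \eqref{eq:indep}, independently of the potential outcomes. The numbers of units with stratum $s$ and exposure $w\in\Wz$ satisfy $N_{sw}/N\to\pi_{sw}>0$ in probability. Potential outcomes depend only on the exposure, are independent across units, and have laws $Y_i(w)\sim Q_{S_iw}$. We write $Q=(Q_{sw})_{s,\,w\in\Wz}$ and hold the laws for other exposures fixed. The analyst does not know that sorting is absent, and must allow for it.

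A \emph{benchmark test} is any test, possibly randomized, that has level $\alpha\in(0,1)$ under $H_0$ for all potential outcomes and all distributions \eqref{eq:indep}. It may use knowledge of $P_0$. Every test that is exact under Assumption~\ref{as:sort} is a benchmark test.

Let $\NG$ be the set of families $F=(F_{sw})$ such that
\begin{equation}\label{eq:NG}
F_{sw}(B)F_{sw'}(B')\le\Gamma F_{sw}(B')F_{sw'}(B)
\end{equation}
for all $s$, all $w,w'\in\Wz$ and all Borel sets $B,B'$. These families can be produced by sorting alone.

\begin{lemma}\label{lem:mimic}
If $Q=F\in\NG$, then the law of the observed data is a mixture of laws that satisfy $H_0$ and \eqref{eq:indep}. In particular, every benchmark test rejects with probability at most $\alpha$.
\end{lemma}

\subsection{Local alternatives}

Fix $F\in\NG$, a number $\eta\ge0$, and a bounded function $g(s,y,w)$ with mean zero under each $F_{sw}$. We consider the alternatives and sensitivity parameters
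\[
dQ^N_{sw}=\{1+N^{-1/2}g(s,\cdot,w)\}\,dF_{sw},\qquad\Gamma_N=\Gamma e^{\eta/\sqrt N}.
\]
The case $\eta=0$ describes effects that are barely larger than a fixed amount of sorting can explain. The case $\Gamma=1$ describes weak effects and weak sorting of the same order.

Let $\lambda$ be the measure that gives mass $\pi_{sw}F_{sw}(dy)$ to $z=(s,y,w)$. Inner products and norms refer to $L^2(\lambda)$. For $z,z'$ in the same stratum, define
\[
\Delta f(z,z')=f(s,y,w')+f(s,y',w)-f(s,y,w)-f(s,y',w').
\]
Fix $w_0\in\Wz$ and let $h(s,y,w)=\log(dF_{sw}/dF_{sw_0})(y)$. Condition \eqref{eq:NG} says that the laws in each stratum are mutually absolutely continuous and that $\Delta h\le\gamma$ almost everywhere. We call a pair $(z,z')$ with $w\ne w'$ \emph{tight} if $\Delta h(z,z')=\gamma$, and we write $\mathcal T$ for the set of tight pairs. Let
\[
\mathcal K=\{f\in L^2(\lambda):\Delta f\le\eta\text{ a.e.\ on }\mathcal T\},\qquad
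\delta=\inf_{f\in\mathcal K}\|g-f\|.
\]
The closed convex set $\mathcal K$ contains the perturbations that sorting can imitate to first order. Finally, for a kernel $a$ that vanishes outside $\mathcal T$, put
\[
\psi_a(z)=\int(a\circ\sigma-\Gamma a)(z,z')\,\lambda(dz'),\qquad\rho_a=\Gamma\iint a\,d\lambda\,d\lambda .
\]
Let $\Phi$ be the standard normal distribution function and let $z_\alpha=\Phi^{-1}(1-\alpha)$.

\begin{theorem}\label{thm:local}
Let all tests use the parameter $\Gamma_N$.
\begin{enumerate}[(a)]
\item The power of any sequence of benchmark tests against $Q^N$ has limit superior at most $\Phi(\delta-z_\alpha)$.
\item Run Procedure 1b with one kernel $a$ that vanishes outside $\mathcal T$ and has $\|\psi_a\|>0$. Let $M/\sqrt N\to\infty$ and $M/N\to0$. Under both $F$ and $Q^N$,
\[
p=1-\Phi\Big(T_N-\frac{\eta\rho_a}{2\|\psi_a\|}\Big)+o_P(1),\qquad
T_N=\frac{1}{\sqrt N\,\|\psi_a\|}\sum_{i\text{ focal}}\psi_a(Z_i).
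\]
The power against $Q^N$ converges to
\[
\Phi\Big(\frac{\langle\psi_a,g\rangle-\eta\rho_a/2}{\|\psi_a\|}-z_\alpha\Big).
\]
\item If $\delta>0$, the supremum of this limit over such kernels is $\Phi(\delta-z_\alpha)$. Hence some sequence of path tests, each exact under Assumption~\ref{as:sort}, attains the bound in (a).
\end{enumerate}
\end{theorem}

Part (b) shows that the randomness of the path is asymptotically negligible. It also recovers the randomized case. Take $\Gamma=1$ and $\eta=0$, and divide the kernel \eqref{eq:linear} by $\sum_w\pi_{sw}$. Then $\psi_a=\{\phi(y)-\bar\phi_s\}(w-\bar w_s)$, where bars denote stratum means. So $T_N$ is the usual standardized statistic of a stratified permutation test, as used by BDFT.

\begin{example}\label{ex:pair}
Consider a pairwise null with $\Wz=\{0,1\}$, one stratum and $\Gamma=1$. Let $g_\ast(y)=g(y,1)-g(y,0)$ be the score for the effect. Then
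\[
\delta^2=\frac{\pi_0\pi_1}{\pi_0+\pi_1}\min_\theta E\big[\operatorname{dist}\{g_\ast(Y),[\theta,\theta+\eta]\}^2\big].
\]
If $\delta>0$ and $\theta$ is the minimizer, substitution in part (b) shows that the kernel
\[
a\{(y,0),(y',1)\}=\{g_\ast(y)-\theta-\eta\}_+\{\theta-g_\ast(y')\}_+
\]
attains the envelope. The least favorable score is $g_\ast$ censored to $[\theta,\theta+\eta]$, in the spirit of Huber (1965).
\end{example}

\subsection{Fixed alternatives}

The optimal kernel in Theorem~\ref{thm:local} depends on $F$ and $g$. Against fixed alternatives, no such knowledge is needed.

At level $d$, divide $[-d,d)$ into intervals of length $2^{-d}$ and add the two remaining half-lines. Each focal unit receives a \emph{row}. With probability $1-\varepsilon$ this is the interval containing its outcome, and otherwise it is a uniformly chosen interval. The noise is drawn once, independently of the data, and serves only to keep cells from being empty. We now have a table indexed by stratum, row and exposure.

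A \emph{basic move} (Diaconis and Sturmfels, 1998) is specified by a stratum $s$, rows $u\ne u'$ and exposures $w\ne w'$. Its kernel is the indicator that the two units occupy the cells $(s,u,w')$ and $(s,u',w)$. Each choice of $d$, of $\varepsilon\in\{1/2,1/3,\dots\}$, and of a rational probability vector on basic moves defines an instance of Procedure 1b, which we run with $M=\lceil N\log N\rceil$. Enumerate the resulting $p$-values as $p_1,p_2,\dots$. For any sequence $J_N\to\infty$, set
\[
p^\ast=\min\Big\{1,\ \min_{j\le J_N}j(j+1)p_j\Big\}.
\]
By Corollary~\ref{cor:peer} and the union bound, $p^\ast$ is valid under Assumption~\ref{as:sort}. Each step of a path updates only four counts. Define
\[
I_\Gamma(Q)=\inf_{F\in\NG}\sum_{s,w}\pi_{sw}\KL(Q_{sw}\,\|\,F_{sw}).
\]

\begin{theorem}\label{thm:fixed}
For every $Q$ and every $\Gamma\ge1$, the following statements hold.
\begin{enumerate}[(a)]
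\item $-N^{-1}\log p^\ast\to I_\Gamma(Q)$ in probability.
\item Any $p$-value that is valid under independent selection satisfies $-N^{-1}\log p\le I_\Gamma(Q)+o_P(1)$.
\item $I_\Gamma(Q)>0$ if and only if $Q\notin\NG$.
\end{enumerate}
\end{theorem}

Together with Lemma~\ref{lem:mimic}, this gives the exact threshold for separating influence from sorting. If $Q\in\NG$, no valid test has power above $\alpha$ at any sample size. Otherwise $p^\ast$ tends to zero at the fastest possible exponential rate. The two optimality properties can also be combined. If $p$ is the $p$-value from Theorem~\ref{thm:local}(c), then $\min\{p/(1-N^{-1}),\,Np^\ast\}$ is valid and has both.

\section{Discussion}\label{sec:disc}

We have shown that exact inference on peer effects needs only a bound on the odds that two people trade places. In large strata, a further assumption of independent selection would not improve asymptotic power.

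The results have three limits. First, exactness holds for any number of strata, but we prove optimality only for a fixed number of strata and exposures. The toy example shows that dependence changes the worst case in small strata, and the best attainable power there is open. Second, the locally optimal kernel depends on the alternative, and when $\Gamma>1$ it also depends on the tight set. We do not give a data-driven choice with the same local power. Third, our null hypotheses concern individual units. Inference on average effects under dependent sorting, with unrestricted effect heterogeneity, would require further work.

\section*{References}
{\small
Aronow, P. M. (2012). A general method for detecting interference between units in randomized experiments. \emph{Sociol. Methods Res.} 41, 3--16.

Athey, S., D. Eckles and G. W. Imbens (2018). Exact $p$-values for network interference. \emph{J. Amer. Statist. Assoc.} 113, 230--240.

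Basse, G., P. Ding, A. Feller and P. Toulis (2024). Randomization tests for peer effects in group formation experiments. \emph{Econometrica} 92, 567--590. arXiv:1904.02308.

Basse, G., A. Feller and P. Toulis (2019). Randomization tests of causal effects under interference. \emph{Biometrika} 106, 487--494.

Besag, J. and P. Clifford (1989). Generalized Monte Carlo significance tests. \emph{Biometrika} 76, 633--642.

Chikina, M., A. Frieze and W. Pegden (2017). Assessing significance in a Markov chain without mixing. \emph{Proc. Natl. Acad. Sci.} 114, 2860--2864.

Chiu, E. K. and H. Kang (2025). Exact, nonparametric sensitivity analysis for observational studies of contingency tables. arXiv:2507.17207.

Clark, D. A. (2026). Sensitivity bounds and conservative inference for contagion under latent homophily. arXiv:2606.18197.

Diaconis, P. and B. Sturmfels (1998). Algebraic algorithms for sampling from conditional distributions. \emph{Ann. Statist.} 26, 363--397.

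Dwork, C., F. McSherry, K. Nissim and A. Smith (2006). Calibrating noise to sensitivity in private data analysis. \emph{Theory of Cryptography}, 265--284.

Gastwirth, J. L., A. M. Krieger and P. R. Rosenbaum (2000). Asymptotic separability in sensitivity analysis. \emph{J. R. Stat. Soc. B} 62, 545--555.

Harrison, M. T. (2012). Conservative hypothesis tests and confidence intervals using importance sampling. \emph{Biometrika} 99, 57--69.

Heng, S., E. K. Chiu and H. Kang (2024). Towards robust matched observational studies with general treatment types: consistency, efficiency, and adaptivity. arXiv:2403.14152.

Huber, P. J. (1965). A robust version of the probability ratio test. \emph{Ann. Math. Statist.} 36, 1753--1758.

Lee, J. D., D. L. Sun, Y. Sun and J. E. Taylor (2016). Exact post-selection inference, with application to the lasso. \emph{Ann. Statist.} 44, 907--927.

Li, X., P. Ding, Q. Lin, D. Yang and J. S. Liu (2019). Randomization inference for peer effects. \emph{J. Amer. Statist. Assoc.} 114, 1651--1664.

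Manski, C. F. (1993). Identification of endogenous social effects: the reflection problem. \emph{Rev. Econ. Stud.} 60, 531--542.

Neal, R. M. (1994). An improved acceptance procedure for the hybrid Monte Carlo algorithm. \emph{J. Comput. Phys.} 111, 194--203.

Raghavachari, M. (1970). On a theorem of Bahadur on the rate of convergence of test statistics. \emph{Ann. Math. Statist.} 41, 1695--1699.

Rosenbaum, P. R. (1987). Sensitivity analysis for certain permutation inferences in matched observational studies. \emph{Biometrika} 74, 13--26.

Rosenbaum, P. R. (1989). Sensitivity analysis for matched observational studies with many ordered treatments. \emph{Scand. J. Statist.} 16, 227--236.

Rosenbaum, P. R. (2004). Design sensitivity in observational studies. \emph{Biometrika} 91, 153--164.

Rosenbaum, P. R. (2015). Bahadur efficiency of sensitivity analyses in observational studies. \emph{J. Amer. Statist. Assoc.} 110, 205--217.

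Rosenbaum, P. R. (2018). Sensitivity analysis for stratified comparisons in an observational study of the effect of smoking on homocysteine levels. \emph{Ann. Appl. Stat.} 12, 2312--2334.

Rosenbaum, P. R. and A. M. Krieger (1990). Sensitivity of two-sample permutation inferences in observational studies. \emph{J. Amer. Statist. Assoc.} 85, 493--498.

VanderWeele, T. J. (2011). Sensitivity analysis for contagion effects in social networks. \emph{Sociol. Methods Res.} 40, 240--255.

Zhang, J. and S. Heng (2024). Bridging the gap between design and analysis: randomization inference and sensitivity analysis for matched observational studies with treatment doses. arXiv:2409.12848.

Zhang, J., D. Small and S. Heng (2024). Sensitivity analysis for matched observational studies with continuous exposures and binary outcomes. arXiv:2401.06909.
}

\appendix
\section{Extensions}

Each of the following is a direct application of Theorem~\ref{thm:exact}.

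\paragraph{Common shocks.}
A teacher or a location can affect a whole group, which makes $H_0$ false even without peer effects. To allow for this, fix a set $U$ of units in advance. Consider the null hypothesis that $Y_i(L)$ depends only on $L_i$ for each $i\in U$, in an arbitrary way. Suppose that Assumption~\ref{as:sort} holds for strata that do not include the attribute $A$.

For $j\notin U$, let $Z_j=(S_j,\bar Y_{L_j},A_j)$. Here $\bar Y_k$ is the mean outcome of the members of $U$ in group $k$, or zero if there are none. Under this null, exchanging two units outside $U$ leaves every $\bar Y_k$ unchanged. It therefore acts as $\sigma$ on their unordered pair of $Z$ values. Procedure 1b on these units is exact for any kernel that also vanishes when $y=y'$. The test is thus valid under bounded sorting and arbitrary group-level shocks together.

\paragraph{Doses and asymmetric designs.}
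In the dose model of Rosenbaum (1989), an exchange within a matched set satisfies \eqref{eq:local} with $\Gamma(x,x')=\exp(\gamma|W_i-W_j|)$. Procedure~\ref{proc:path} then gives an exact polynomial-time test for continuous doses and continuous outcomes. This is consistent with the hardness result of Zhang, Small and Heng (2024), which concerns the worst-case tail of a prescribed statistic. For a known design with no symmetry, we may take $\Gamma(x,x')=P(x')/P(x)$ and allow only moves within its support.

\paragraph{Confidence sets.}
To test that $Y_i(L)-\beta W_i(L)$ does not depend on $L$, apply Procedure 1b to $Y_i^\obs-\beta W_i^\obs$. The values of $\beta$ that are not rejected form an exact confidence set for a constant linear peer effect.

\section{Proofs}\label{app:proofs}

\subsection{Proofs of Theorem~\ref{thm:exact} and Corollary~\ref{cor:peer}}

Let $K_j^+(x,x')$ and $K_j^-(x',x)$ be the transition probabilities in Steps 2 and 3. Condition on the record $\mathcal O=(\xi_1,\dots,\xi_M,l,r,x_l,\dots,x_r)$, where $l$ and $r$ are the first and last indices of the path. The record does not include $\kappa$. The stopping conditions at $l$ and $r$ depend only on $\mathcal O$. Hence, for $l\le k\le r$, the probability $\Pr(\kappa=k\mid\mathcal O)$ is proportional to
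\[
f_k=P(x_k)\prod_{m=k+1}^{r}K^+_{\xi_m}(x_{m-1},x_m)\prod_{m=l+1}^{k}K^-_{\xi_m}(x_m,x_{m-1}).
\]
Every edge of the path has a positive rate, so all the transition probabilities and weights here are positive. By \eqref{eq:local},
\[
P(x_k)K^-_{\xi_k}(x_k,x_{k-1})\le P(x_{k-1})K^+_{\xi_k}(x_{k-1},x_k)\,
\frac{R^+_{\xi_k}(x_{k-1})}{R^-_{\xi_k}(x_k)} .
\]
Thus $f_k\le f_{k-1}\,\omega_k/\omega_{k-1}$, and $f_k/\omega_k$ is nonincreasing. It follows that, for every $t$,
\[
\Pr(\kappa\ge t\mid\mathcal O)\le\bar\omega_t:=\sum_{k\ge t}\omega_k\Big/\sum_k\omega_k .
\]
The sequence $\bar\omega_t$ is decreasing and depends only on $\mathcal O$, and $p=\bar\omega_\kappa$. Taking the smallest $t$ with $\bar\omega_t\le\alpha$ gives $\Pr(p\le\alpha\mid\mathcal O)\le\alpha$. This proves the theorem.

For the corollary, define the rule $a(x,\tau_{ij}x)=a(Z_i(x),Z_j(x))$ for units $i,j$ that are focal under $x$, and let all other rates be zero. This rule uses the true potential outcomes, which are fixed. Assumption~\ref{as:sort} gives \eqref{eq:local} with $\Gamma(x,x')=\Gamma$. By \eqref{eq:equiv} and $H_0$, each move applies $\sigma$ to $(Z_i,Z_j)$ and leaves the focal set and all other focal $Z$ values unchanged. The rates along the path are therefore those computed in Procedure 1b. \qed

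\subsection{Proof of Proposition~\ref{prop:complete}}

We seek rates $a(x,x')\ge0$, supported on $x\notin E$, $x'\in E$ and $d(x,x')<\infty$, such that
\[
R^-(x')\ge1-\alpha\ \text{ for }x'\in E,\qquad R^+(x)\le\alpha\ \text{ for }x\notin E .
\]
Suppose that there are none. By Farkas' lemma, there are functions $u\ge0$ on $E$ and $t\ge0$ on $E^c$ with $u(x')\le\Gamma^{d(x,x')}t(x)$ for all such pairs and with $(1-\alpha)\sum u>\alpha\sum t$. Define
\[
\tilde P(x)=\max\{u(x')\Gamma^{-d(x,x')}:x'\in E,\ d(x,x')<\infty\},
\]
where the maximum of the empty set is zero. This function satisfies the inequalities in Assumption~\ref{as:sort}. It is at least $u$ on $E$ and at most $t$ on $E^c$. After normalization it gives $E$ probability greater than $\alpha$, which is a contradiction.

With these rates, a path started at $x'\in E$ with $\kappa\ge1$ makes no upward move and exactly one downward move, to some $x\notin E$. Then $p=R^+(x)/\{R^+(x)+R^-(x')\}\le\alpha$. \qed

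\subsection{Proof of Lemma~\ref{lem:mimic}}

Fix a stratum, write $h_w=h(s,\cdot,w)$, and let
\[
H_{ww'}=\esssup(h_w-h_{w'}).
\]
Taking $B'=\mathbb R$ in \eqref{eq:NG} shows that $h_w$ exists and that $|h_w|\le\gamma$. Taking $B$ and $B'$ near the two essential suprema shows that
\begin{equation}\label{eq:HH}
H_{ww'}+H_{w'w}\le\gamma\quad\text{for all }w\ne w' .
\end{equation}
Conversely, \eqref{eq:HH} implies \eqref{eq:NG} by integration. After discarding a null set, we may assume that $h_w-h_{w'}\le H_{ww'}$ everywhere.

For $w\notin\Wz$, put $h_w=0$. Draw $L\sim P_0$, and then draw independent values $y_i$ with density $e^{h(S_i,\cdot,W_i)}$ with respect to $F_{S_iw_0}$. Set $Y_i(w)=y_i$ for all $w\in\Wz$. Draw the remaining potential outcomes independently of $(L,y)$, from their laws in the model of Section~\ref{sec:bench}. Then $H_0$ holds, and the observed data have the required law. Given the potential outcomes, the distribution of $L$ is \eqref{eq:indep} with $\theta_i(w)=e^{h(S_i,y_i,w)}$. The odds bound follows from \eqref{eq:HH}. \qed

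\subsection{Proof of Theorem~\ref{thm:local}}

We begin with an identity. Under $\lambda\otimes\lambda$, applying $\sigma$ to a tight pair multiplies its density by $\Gamma$. Hence $\iint\varphi\circ\sigma=\Gamma\iint\varphi$ for every integrable $\varphi$ that vanishes outside $\mathcal T$. Taking $\varphi=a$ gives $\iint a\circ\sigma=\rho_a$. By symmetry of $a$, we also obtain
\begin{equation}\label{eq:ibp}
\langle\psi_a,f\rangle=\frac\Gamma2\iint a\,\Delta f\,d\lambda\,d\lambda\qquad\text{for all }f\in L^2(\lambda).
\end{equation}
The next lemma shows that $\mathcal K$ is the correct local description of the null.

\begin{lemma}\label{lem:tangent}
For every $f\in\mathcal K$ and $\epsilon>0$, there is a bounded $\tilde f$ with $\|f-\tilde f\|<\epsilon$ such that the family proportional to $e^{t\tilde f}dF_{sw}$ belongs to $\mathcal N_{\Gamma e^{t\eta}}$ for all small $t>0$.
\end{lemma}

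\begin{proof}
Work in one stratum, with $\nu=F_{sw_0}$ and $f_w=f(s,\cdot,w)$. All densities $e^{h_w}$ lie in $[\Gamma^{-1},\Gamma]$, so it is enough to approximate each $f_w$ in $L^2(\nu)$.

Call $(w,w')$ \emph{critical} if equality holds in \eqref{eq:HH}, and let $B_{ww'}=\{h_w-h_{w'}=H_{ww'}\}$. The pair $((y,w),(y',w'))$ is tight exactly when $(w,w')$ is critical, $y'\in B_{ww'}$ and $y\in B_{w'w}$. For a large constant $K$, let $Y_K=\{y:\max_w|f_w(y)|\le K/2\}$. We define numbers $m_{ww'}$ for critical pairs as follows.
\begin{itemize}
\item If $B_{ww'}$ and $B_{w'w}$ both have positive measure, let $m_{ww'}$ be the essential supremum of $f_w-f_{w'}$ on $B_{ww'}$. Since $f\in\mathcal K$, we have $m_{ww'}+m_{w'w}\le\eta$, so both numbers are finite.
\item If only $B_{ww'}$ has positive measure, let $m_{ww'}=K$ and $m_{w'w}=-K$.
\item If neither has positive measure, let both numbers be zero.
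\end{itemize}
Take $K$ so large that $\nu(Y_K)>0$ and all $|m_{ww'}|\le K$. In every case $m_{ww'}+m_{w'w}\le\eta$, and $f_w-f_{w'}\le m_{ww'}$ almost everywhere on $B_{ww'}\cap Y_K$.

For $\zeta>0$, let $\mathcal G_y$ be the directed graph of critical pairs with $h_w(y)-h_{w'}(y)>H_{ww'}-\zeta$. Along a simple cycle of $\mathcal G_y$, the sum of the $H_{ww'}$ lies in $[0,|\Wz|\zeta)$. There are finitely many possible cycles, so for small $\zeta$ this sum must be zero. Then every set $B_{ww'}$ on the cycle is the whole space. Evaluating $f$ at a typical point of $Y_K$ shows that the sum of the $m_{ww'}$ along the cycle is nonnegative. Since there are no negative cycles, shortest-path distances give a solution of
\[
b_w-b_{w'}\le m_{ww'}\quad\text{for all }(w,w')\in\mathcal G_y,\qquad\max_w|b_w|\le|\Wz|K .
\]
Choose one solution for each of the finitely many graphs.

Let $E$ be the set of $y$ such that $y\notin Y_K$, or $y\notin B_{ww'}$ for some edge $(w,w')$ of $\mathcal G_y$. Define $\tilde f$ to be the chosen solution on $E$ and to be $f$ elsewhere. Then $\tilde f$ is bounded, and
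\[
\|f-\tilde f\|^2\le C\Big\{K^2\nu(E)+\int_E\max_wf_w^2\,d\nu\Big\},
\]
where $C$ does not depend on $K$ or $\zeta$. As $\zeta\downarrow0$, the set $E$ decreases to $Y_K^c$. As $K\to\infty$, both $K^2\nu(Y_K^c)$ and the integral over $Y_K^c$ tend to zero. We can therefore make $\|f-\tilde f\|<\epsilon$.

For almost every $y$ and each critical pair, either $h_w-h_{w'}\le H_{ww'}-\zeta$ or $\tilde f_w-\tilde f_{w'}\le m_{ww'}$. Hence, for small $t$,
\[
\esssup\{(h_w+t\tilde f_w)-(h_{w'}+t\tilde f_{w'})\}\le H_{ww'}+tm_{ww'} .
\]
Adding the bounds for $(w,w')$ and $(w',w)$ gives at most $\gamma+t\eta$. Pairs that are not critical have slack in \eqref{eq:HH}, and normalizing constants cancel from the sum. This proves the lemma.
\end{proof}

\paragraph{Part (a).}
Let $f^\ast$ be the projection of $g$ on $\mathcal K$, and let $\tilde f$ be given by Lemma~\ref{lem:tangent} for $f^\ast$. Center $\tilde f$ under each $F_{sw}$. This does not change the tilted family, and it does not increase $\delta'=\|g-\tilde f\|\le\delta+\epsilon$. Let $F^N$ be the tilted family with $t=N^{-1/2}$. By Lemma~\ref{lem:mimic}, benchmark tests have rejection probability at most $\alpha$ under $F^N$ for large $N$.

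Since $g$ and $\tilde f$ are bounded, a Taylor expansion and the central limit theorem, both given $L$, show that the log likelihood ratio of $Q^N$ to $F^N$ is asymptotically $N(-\delta'^2/2,\delta'^2)$ under $F^N$. By the Neyman--Pearson lemma, the limit superior of the power is at most $\Phi(\delta'-z_\alpha)$. Now let $\epsilon\to0$.

\paragraph{Part (b).}
Write $\psi=\psi_a$, $\rho=\rho_a$, $v=\|\psi\|$ and $\Psi=a\circ\sigma-\Gamma a$. Note that $v>0$ implies $\rho>0$. We first work under $F$ with $\eta=0$, and we reindex the path so that the observed assignment is $x_0$.

\emph{Step 1: the rates are stable.} Let $\lambda_k=N^{-1}\sum_{i\text{ focal}}\delta_{Z_i(x_k)}$. For any fixed bounded function of at most three arguments, its integral against the product of copies of $\lambda_k$ converges in probability to the corresponding integral against $\lambda$, uniformly along the path. For $k=0$ this is the law of large numbers. For other $k$, use the fact that $|\lambda_k-\lambda_0|$ has total mass at most $4M/N$. In particular,
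\[
R^\pm(x_k)=N^2\{\rho/2+o_P(1)\}
\]
uniformly. With probability tending to one, the path does not stop early.

\emph{Step 2: the initial imbalance.} Let $D_k=R^-(x_k)-R^+(x_k)=\sum_{i<j}\Psi(Z_i(x_k),Z_j(x_k))$. Apply the identity for $\varphi$ above to $a$ times the indicator of a given stratum and a given unordered pair of exposures. This shows that each term of $D_0$ has mean zero given $L$. The Hoeffding projection of $D_0$ is then
\[
\sum_i\sum_{w'}N_{S_iw'}\int\Psi\{Z_i,(S_i,y',w')\}\,F_{S_iw'}(dy'),
\]
in which every summand is centered. The remainder has variance $O(N^2)$. Therefore $D_0=N^{3/2}\{vT_N+o_P(1)\}$, and $T_N$ is asymptotically standard normal.

\emph{Step 3: the drift.} Exchanging a pair with values $(z,z')$ changes $D$ by
\[
N\int\Delta\{\Psi(\cdot,u)\}(z,z')\,\lambda_k(du)+O(1).
\]
By Step 1 and \eqref{eq:ibp}, the conditional mean of this change in an upward step is
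\[
N\Big\{\frac{\iint a\,\Delta\psi}{\iint a}+o_P(1)\Big\}=N\{2v^2/\rho+o_P(1)\},
\]
uniformly along the path. A downward step uses $a\circ\sigma$ in place of $a$. Since $(\Delta\psi)\circ\sigma=-\Delta\psi$, its conditional mean has the opposite limit.

In each direction, the centered changes form a martingale with increments $O(N)$. By the H\'ajek--R\'enyi inequality, the probability that it exceeds $\epsilon N(\sqrt N+k)$ in absolute value at some step $k$ is at most $C\epsilon^{-2}\sum_{k\ge1}(\sqrt N+k)^{-2}$, which tends to zero. Thus, uniformly in $k$,
\[
D_k=N^{3/2}vT_N+2Nkv^2/\rho+o_P(1)\,N(\sqrt N+|k|).
\]

\emph{Step 4: the weights.} We have $R^+(x_{k-1})=R^-(x_k)-D_k+O(N)$, and $D_k/N^2=o_P(1)$ uniformly. With $\ell=\rho\sqrt N/(2v)$, it follows that
\[
\log\frac{\omega_k}{\omega_{k-1}}=-\frac{T_N}{\ell}-\frac{k}{\ell^2}+o_P(1)\,\frac{1+|k|/\ell}{\ell}.
\]
Summing, and writing $u=k/\ell$, we obtain uniformly
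\[
\log\omega_k=-T_Nu-u^2/2+o_P(1)(1+u^2).
\]
Both $\kappa/\ell$ and $(M-\kappa)/\ell$ tend to infinity in probability. When $T_N$ is bounded and the $o_P(1)$ factor is below $1/4$, the weights have a Gaussian envelope. The Riemann sums therefore converge, and
\[
p=\frac{\int_0^\infty e^{-T_Nu-u^2/2}\,du}{\int_{-\infty}^\infty e^{-T_Nu-u^2/2}\,du}+o_P(1)=1-\Phi(T_N)+o_P(1).
\]

Replacing $\Gamma$ by $\Gamma_N$ leaves the path unchanged and multiplies $\omega_k$ by $e^{\eta k/\sqrt N}=e^{u\eta\rho/(2v)}$. This replaces $T_N$ by $T_N-\eta\rho/(2v)$. Finally, $Q^N$ is contiguous to $F$, so the expansion also holds under $Q^N$. Le Cam's third lemma gives the limit $N(\langle\psi,g\rangle/v,1)$ for $T_N$, and the power formula follows.

\paragraph{Part (c).}
Let $e=g-f^\ast$ and $t^\ast=\langle e,f^\ast\rangle$. Then $\|e\|=\delta$, and $\langle e,f\rangle\le t^\ast$ for all $f\in\mathcal K$. Let $\mathcal C$ be the closure in $L^2(\lambda)\times\mathbb R$ of the convex cone
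\[
\{(\psi_a,t):a\text{ a kernel vanishing outside }\mathcal T,\ t\ge\eta\rho_a/2\}.
\]
We claim that $(e,t^\ast)\in\mathcal C$. If not, separation gives $(f,b)$ such that $\langle\psi,f\rangle\le bt$ on $\mathcal C$ and $\langle e,f\rangle>bt^\ast$. Since $(0,1)\in\mathcal C$, we have $b\ge0$. By \eqref{eq:ibp}, $\Delta f\le b\eta$ almost everywhere on $\mathcal T$. If $b>0$, then $f/b\in\mathcal K$, so $\langle e,f\rangle\le bt^\ast$. If $b=0$, then $f^\ast+f\in\mathcal K$, so $\langle e,f\rangle\le0$. Both cases are contradictions.

Hence there are kernels $a_n$ with $\psi_{a_n}\to e$ and $\limsup_n\eta\rho_{a_n}/2\le t^\ast$. For these kernels,
\[
\liminf_n\frac{\langle\psi_{a_n},g\rangle-\eta\rho_{a_n}/2}{\|\psi_{a_n}\|}\ge\frac{\langle e,g-f^\ast\rangle}{\|e\|}=\delta .
\]
Part (a) gives the reverse inequality. Letting $n$ increase slowly enough with $N$ produces the required sequence of tests. \qed

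\subsection{Proof of Theorem~\ref{thm:fixed}}

\paragraph{Parts (b) and (c).}
For (b) we use the standard change of measure (Raghavachari, 1970). Take $F\in\NG$ with $I=\sum\pi_{sw}\KL(Q_{sw}\|F_{sw})<\infty$, and let $\Lambda$ be the likelihood ratio of $Q$ to $F$. Under $Q$, $N^{-1}\log\Lambda\to I$ in probability. By Lemma~\ref{lem:mimic}, $p$ is valid under $F$. Hence
\[
\Pr_Q\{p\le e^{-N(I+2\epsilon)}\}\le\Pr_Q\{\Lambda>e^{N(I+\epsilon)}\}+e^{-N\epsilon}\to0 .
\]
Taking the infimum over $F$ proves (b). Part (c) follows from Pinsker's inequality, because \eqref{eq:NG} is preserved under limits in total variation.

\paragraph{Part (a).}
In view of (b), we need only a lower bound on the exponent. For a nonnegative table $q=(q_{suw})$, let $\mathsf H(q)=-\sum q\log q$. Let $v_m$ be the change in the table caused by basic move $m$, which has two entries $+1$ and two entries $-1$. For $\mu\ge0$, write $V\mu=\sum_m\mu_mv_m$ and $|\mu|=\sum_m\mu_m$. Whenever $q-V\mu\ge0$, define
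\[
B_q(\mu)=\mathsf H(q-V\mu)-\mathsf H(q)-\gamma|\mu| .
\]

\emph{Step 1: the best direction in a finite table.} Delete rows of zero mass, together with the moves that involve them. The remaining basic moves come in opposite pairs and span the tables with zero margins in each stratum. So the table $r_0$ that has the margins of $q$, and is a product in each stratum, equals $q-V\mu_0$ for some $\mu_0\ge0$.

The function $B_q$ attains its maximum at some $\mu$. For $\gamma>0$ this follows from compactness, and for $\gamma=0$ we can take $\mu_0$. The table $r=q-V\mu$ is strictly positive, since otherwise moving toward $\mu_0$ would increase the entropy at an infinite rate. The first-order conditions are $\langle v_m,\log r\rangle\le\gamma$, with equality when $\mu_m>0$. Thus all odds ratios of $r$ within strata are at most $\Gamma$, and
\begin{equation}\label{eq:dual}
B_q(\mu)=\mathsf H(r)-\mathsf H(q)-\langle q-r,\log r\rangle=\sum q\log(q/r).
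\end{equation}

\emph{Step 2: a path attains the exponent $B_q(\mu)$.} Now let $q$ be a strictly positive table, and suppose that the observed counts satisfy $t_0/N\to q$ in probability. Let $\mu$ be rational, with $q-V\mu$ strictly positive and $B_q(\mu)>0$. Run the test with $c=\mu/|\mu|$ and put $v=Vc$. We have $v\ne0$, since otherwise $B_q(\mu)\le0$.

Index the path so that the observation is at $0$, and let $t_k$ be the table at position $k$. For a basic move, $R^+$ is $\Gamma$ times the product of the two counts that decrease. The rate $R^-$ at the next position is the product of the two increased counts. The weights therefore telescope, and Stirling's formula gives
\[
\omega_k=\Gamma^k\,\frac{\prod t_0!}{\prod t_k!},\qquad
\log\omega_k=\gamma k+N\{\mathsf H(t_k/N)-\mathsf H(t_0/N)\}+O(\log N).
\]
The function $G(u)=\mathsf H(q+uv)-\mathsf H(q)+\gamma u$ is concave on the compact interval $[u_-,u_+]$ where $q+uv\ge0$. Since $G(0)=0$ and $G(-|\mu|)=B_q(\mu)>0$, we have $G\le0$ on $[0,u_+]$.

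For every fixed $C$, the law of large numbers for the $\xi_k$ gives $t_k/N=q+(k/N)v+o_P(1)$, uniformly over path indices with $|k|\le CN$. Counts are nonnegative, so the path ends above at an index no larger than $N\{u_++o_P(1)\}$. By uniform continuity of $\mathsf H$,
\[
\sum_{k\ge0}\omega_k\le e^{o_P(N)} .
\]
The tables $q-uv$ with $0\le u\le|\mu|$ are bounded away from zero, and $\kappa/N\to\infty$ in probability. So with probability tending to one the path reaches the index $-\lfloor N|\mu|\rfloor$, where the weight is $\exp\{NB_q(\mu)+o_P(N)\}$. Hence $-N^{-1}\log p\ge B_q(\mu)-o_P(1)$.

\emph{Step 3: removing the noise.} Let $q$ be the level-$d$ table of $\pi_{sw}Q_{sw}$, without noise. Let $\mu$ and $r$ be as in Step 1, and write $I_d=B_q(\mu)$. Suppose that $I_d>0$. With noise, the limiting table is $q^\varepsilon=(1-\varepsilon)q+\varepsilon\bar q$, where $\bar q$ spreads each $\pi_{sw}$ evenly over all rows. Both $q^\varepsilon$ and
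\[
q^\varepsilon-V\{(1-\varepsilon)\mu\}=(1-\varepsilon)r+\varepsilon\bar q
\]
are strictly positive, and $B_{q^\varepsilon}\{(1-\varepsilon)\mu\}\to I_d$ as $\varepsilon\to0$. We may also replace $(1-\varepsilon)\mu$ by a nearby rational vector. By Step 2, some fixed $p_j$ has exponent arbitrarily close to $I_d$ or larger. The factor $j(j+1)$ does not affect the exponent, so
\[
-N^{-1}\log p^\ast\ge\sup_dI_d-o_P(1).
\]

\emph{Step 4: refining the partition.} Let $\lambda_Q$ give mass $\pi_{sw}Q_{sw}(dy)$ to $(s,y,w)$, and let $\bar\lambda$ be its $(s,y)$ marginal. Let $e(w\mid s,y)$ be the conditional probability of $w$ under $\lambda_Q$. Let $e_d(w\mid s,y)$ be its conditional probability given $s$ and the level-$d$ interval $u(y)$ that contains $y$. With $r$ as in Step 3, define the measure
\[
\bar\lambda(ds,dy)\,\frac{r_{s,u(y),w}}{\sum_{w'}r_{s,u(y),w'}} .
\]
Since $r$ has the same margins as $q$, this measure has the form $\pi_{sw}F_{sw}(dy)$. Its odds ratios are those of $r$, so $F\in\NG$. By \eqref{eq:dual},
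\[
I_\Gamma(Q)\le\sum_{s,w}\pi_{sw}\KL(Q_{sw}\|F_{sw})
=I_d+\int\sum_w(e\log e-e_d\log e_d)\,d\bar\lambda .
\]
The partitions are nested and generate the Borel sets, so $e_d\to e$ almost everywhere by martingale convergence. The integrand is bounded, and the integral tends to zero. Thus $\sup_dI_d\ge I_\Gamma(Q)$, which completes the proof. \qed

\end{document}
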